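\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Jat}{J_{\mathrm{at}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

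\title{The Least Size of a Pointless\\ Locally Finitely Presentable Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marqu\`es gave sufficient conditions on an atomic site for its topos of sheaves to be locally finitely presentable. He obtained in this way a pointless locally finitely presentable topos, on a site with more than $2^{\aleph_0}$ arrows. We replace his conditions by one which is necessary and sufficient, and we show in ZFC that the least size of a site for such a counter-example is exactly $\aleph_2$. Every locally finitely presentable topos, and even every exponentiable topos, having a site with at most $\aleph_1$ arrows has enough points, while finite lattices of breadth two give an atomic counter-example with $\aleph_2$ arrows. In the same size, we build a counter-example whose finitely presentable objects are closed under finite products and which receives no geometric morphism from any non-degenerate atomic topos.
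\end{abstract}

\tableofcontents
\vspace{1em}

By Deligne's theorem, a locally finitely presentable topos has enough points if its finitely presentable objects are closed under finite limits. Di~Liberti and Rogers, and independently Campion, conjectured that the closure hypothesis is superfluous. This is proved in \cite{DR} when the finitely presentable objects form an essentially countable category. Marqu\`es \cite{Mar} refuted the general conjecture. His main theorem says that an atomic site satisfying four conditions (C1)--(C4), recalled in \S~\ref{subsec:C4}, presents a locally finitely presentable topos, and it applies to the pointless Malitz--Gregory topos of \cite[Sec.~5]{Mak}.

We sharpen both the criterion and the counter-example. Define the \emph{weight} of a topos as the least infinite cardinal $\kappa$ such that it has a site with at most $\kappa$ arrows.
\begin{enumerate}
\item We characterize the atomic sites which present a locally finitely presentable topos, assuming none of (C1)--(C4) (Theorem~\ref{thm:criterion}). Under (C1)--(C3), we find exactly what is needed in place of (C4) (Theorem~\ref{thm:groups}).
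\item Every locally finitely presentable or exponentiable topos of weight at most $\aleph_1$ has enough points (Theorem~\ref{thm:aleph1}).
\item There is a connected, atomic, locally finitely presentable topos of weight $\aleph_2$ without points. Its finitely presentable objects have finitely many sub-objects and quotients, and finite sets of morphisms between them (Theorem~\ref{thm:lattices}).
\item There is a non-degenerate locally finitely presentable topos of weight $\aleph_2$, with finitely presentable objects closed under finite products, which receives no geometric morphism from a non-degenerate atomic topos (Theorem~\ref{thm:strong}). So the conjecture cannot be repaired by allowing atomic toposes in place of points.
\end{enumerate}

To see where $\aleph_2$ comes from, compare two ways of bounding the size of a structure. A point of the Malitz--Gregory topos is a binary tree whose branches carry all the labels from a set $I$, which is impossible if $|I|>2^{\aleph_0}$. For smaller $I$, one gets a point by labeling the complete binary tree so that each label occurs densely. This construction therefore reaches $\aleph_2$ only under the continuum hypothesis. Consider instead a lattice whose principal ideals are finite. If it is a chain, it is countable. If, among any three of its elements, one lies below the join of the other two, it has at most $\aleph_1$ elements, whatever the size of the continuum. So it cannot carry $\aleph_2$ labels. We will see that finite lattices of this kind can nevertheless be glued along cycles of length five, and that this is enough for local finite presentability.

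We describe the finitely presentable atoms in \S~\ref{sec:atoms} and derive the criterion in \S~\ref{sec:criterion}. Points are constructed in \S~\ref{sec:aleph1}. The two counter-examples occupy \S~\ref{sec:lattices} and \S~\ref{sec:strong}.

\paragraph{Earlier work}
The threshold between $\aleph_1$ and $\aleph_2$ is known in model theory. Knight \cite{Kni}, Kueker and Shelah showed that a complete theory of size at most $\aleph_1$ with dense isolated types has an atomic model, and Laskowski and Shelah \cite{LS} showed that this fails at $\aleph_2$. See \cite{KMS} for Fra\"iss\'e limits. For atomic toposes, Theorem~\ref{thm:aleph1} is essentially this positive result; the additional step here is Lemma~\ref{lem:koenig}, which handles general covers. The idea of amalgamating finite structures without independent triples is from \cite{LS}, where finite presentability is not considered. The cardinal bound for lattices is due to Ditor \cite{Dit} and is an instance of Kuratowski's free set theorem \cite{Kur}. In \S~\ref{sec:strong} we attach branches of the binary tree to the elements of a structure, as in the Malitz--Gregory example, in order to make it rigid. That rigidity should help is suggested by the theorem of \cite{KMS} that a rigid generically presentable structure has a copy in the ground model.

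\paragraph{Notations}
We work in ZFC, with Grothendieck toposes. We write $gf$ for $g\circ f$, and we identify an essentially small category with a skeleton. Except in \S~\ref{sec:aleph1}, sites are written $(\C^\op,J)$, so that sheaves are functors $\C\to\Set$ and covers consist of arrows \emph{out of} an object of $\C$. The sheafification of $\Hom(A,-)$ is $yA$. The atomic topology $\Jat$ is defined when $\C$ has \emph{amalgamation}, that is, when every span can be completed to a commutative square. Its covers are the non-empty families.

\section{Finitely presentable atoms}
\label{sec:atoms}

In an atomic topos, every object is the coproduct of its atoms, that is, of its minimal non-zero sub-objects. A morphism from a non-zero object to an atom is an epimorphism, and an atom contained in a union of sub-objects is contained in one of them.

We write $\ker q\subseteq b\times b$ for the kernel pair of $q:b\to X$. An equivalence relation on $b$ is \emph{finitely generated} if it is the least one containing some finite set of atoms of $b\times b$. A \emph{chain} is a well-ordered diagram, and it \emph{stabilizes} if its arrows are invertible from some index on. A family $\Q$ of morphisms from atoms to an atom $a$ is \emph{cofinal} if, for every $X\to a$ with $X\neq0$, some member of $\Q$ factors through $X\to a$. The family of all morphisms from atoms to $a$ is an example.

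It is shown in \cite[\S~1]{Mar} that if all chains of atoms stabilize, then all atoms are finitely presentable. The next proposition is an exact version for a single atom. Its last condition is the analogue of the usual description of finitely presented algebras by their congruences.

\begin{prop}\label{prop:fp}
Let $a$ be an atom of an atomic topos and let $\Q$ be a cofinal family of morphisms to $a$. The following are equivalent:
\begin{enumerate}
\item $a$ is finitely presentable.
\item $a$ is a sub-object of a finitely presentable object.
\item Every chain of atoms with colimit $a$ stabilizes.
\item $\ker q$ is finitely generated for every $q\in\Q$.
\end{enumerate}
The topos is locally finitely presentable if and only if every atom is a quotient of an atom with these properties.
\end{prop}

\begin{proof}
$1\Rightarrow2$ is trivial.

$2\Rightarrow3$. Suppose that $a+X$ is finitely presentable and that $a=\colim_i a_i$. Then $a_i+X\to a+X$ has a section for some $i$, hence so does $a_j\to a$ for every $j\geq i$. Such a section is a non-zero sub-object of the atom $a_j$, so it is invertible.

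$3\Rightarrow4$. Suppose that the kernel of $q:b\to a$ is not finitely generated. Generate it by atoms $(r_\alpha)_{\alpha<\lambda}$, with the infinite cardinal $\lambda$ as small as possible. For $\beta<\lambda$, let $R_\beta$ be generated by $(r_\alpha)_{\alpha<\beta}$. The $R_\beta$ are strictly smaller than $\ker q$ and their union is $\ker q$. Thus the chain $(b/R_\beta)_{\beta<\lambda}$ has colimit $a$ and does not stabilize.

$4\Rightarrow1$. Let $X=\colim_i X_i$ be a directed colimit and let $h:a\to X$. Some $a\times_XX_i$ is non-zero, so there is $q:b\to a$ in $\Q$ such that $hq$ lifts to $X_i$. The kernels of the composites $b\to X_j$, for $j\geq i$, have directed union $\ker(hq)\supseteq\ker q$. One of them contains finitely many atoms generating $\ker q$, hence contains $\ker q$. The corresponding $b\to X_j$ descends to a lift $a\to X_j$ of $h$. Next, suppose that two morphisms $a\rightrightarrows X_i$ become equal in $X$. The equalizers of the pairs $a\rightrightarrows X_j$ have union $a$, so one of them is $a$.

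For the last assertion, if every atom is a quotient of a finitely presentable one, then the finitely presentable atoms form a strong generator. Conversely, in a locally finitely presentable topos, every atom receives a morphism from a non-zero finitely presentable object, and any atom of that object satisfies 2.
\end{proof}

\section{An exact criterion}
\label{sec:criterion}

Throughout this section, $\C$ is a small category with amalgamation. Each $yA$ is an atom of $\Sh(\C^\op,\Jat)$, called \emph{representable}, and every atom is a quotient of a representable one.

\subsection{Arbitrary atomic sites}

A \emph{pair on $B$} is a pair of arrows $u,v:B\rightrightarrows X$. It is \emph{equalized} by $f:A\to B$ if $uf=vf$. Given a set $\Sigma$ of pairs on $B$, we write $\Sigma\vdash(u,v)$ if there are $w:X\to X'$ and arrows $wu=k_0,k_1,\dots,k_n=wv$ such that each $\{k_i,k_{i+1}\}$ is of the form $\{t\alpha,t\beta\}$ with $(\alpha,\beta)\in\Sigma$. Our condition is the following.
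\begin{itemize}
\item[(F)] For every object $A$, there are an arrow $f:A\to B$ and a finite set $\Sigma$ of pairs equalized by $f$ with the following property. For every $g:B\to C$, there is a finite set $\Theta$ of pairs on $C$ such that, for all pairs $(u,v)$ on $C$,
\[ \Theta\vdash(u,v)\iff\Sigma\vdash(ug,vg). \]
\end{itemize}

A pair $u,v:B\rightrightarrows X$ induces a morphism $yX\to yB\times yB$, whose image is an atom $[u,v]$. We have $[wu,wv]=[u,v]$ because $yw$ is an epimorphism. Every atom of $yB\times yB$ is of this form, because the presheaf $\Hom(B,-)^2$ is covered by representables. Let $\langle\Sigma\rangle$ be the equivalence relation on $yB$ generated by the atoms $[\alpha,\beta]$ for $(\alpha,\beta)\in\Sigma$.

\begin{lem}\label{lem:vdash}
$\Sigma\vdash(u,v)$ if and only if $[u,v]\subseteq\langle\Sigma\rangle$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\Hom(B,-)$ in $[\C,\Set]$ obtained by identifying $t\alpha$ with $t\beta$ for all $(\alpha,\beta)\in\Sigma$ and all $t$. Its sheafification is $yB/\langle\Sigma\rangle$. Hence $[u,v]\subseteq\langle\Sigma\rangle$ if and only if $u$ and $v$ are locally equal in $Q$, that is, $wu$ and $wv$ have the same class for some $w$.
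\end{proof}

\begin{thm}\label{thm:criterion}
The topos $\Sh(\C^\op,\Jat)$ is locally finitely presentable if and only if $\C$ satisfies \textup{(F)}.
\end{thm}

\begin{proof}
Fix $B$ and $\Sigma$, and let $a=yB/\langle\Sigma\rangle$. Since epimorphisms of sheaves are locally surjective, the composites $q_g:yC\to yB\to a$, for $g:B\to C$, form a cofinal family. By Lemma~\ref{lem:vdash}, $[u,v]\subseteq\ker q_g$ if and only if $\Sigma\vdash(ug,vg)$. The equivalence displayed in (F) thus says that $\langle\Theta\rangle=\ker q_g$. By Proposition~\ref{prop:fp}, the property required of $\Sigma$ says that $a$ is finitely presentable.

If (F) holds, then $yf:yB\to yA$ factors through $a$. So every atom is a quotient of a finitely presentable one, and the topos is locally finitely presentable.

Conversely, suppose that it is, and choose a finitely presentable atom $a$ with a morphism $a\to yA$. By local surjectivity, some $yf:yB\to yA$ factors through it. By Proposition~\ref{prop:fp}, the kernel of $yB\to a$ is $\langle\Sigma\rangle$ for a finite $\Sigma$. For $(\alpha,\beta)\in\Sigma$ we have $y(\alpha f)=y(\beta f)$, so $w\alpha f=w\beta f$ for some $w$. Replacing $(\alpha,\beta)$ by $(w\alpha,w\beta)$ does not change $\langle\Sigma\rangle$, and gives (F).
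\end{proof}

\subsection{What is needed of (C4)}
\label{subsec:C4}

The conditions of \cite{Mar} are as follows.
\begin{itemize}
\item[(C1)] The functor $y:\C^\op\to\Sh(\C^\op,\Jat)$ is fully faithful.
\item[(C2)] $\C$ has pullbacks, and $y$ turns them into pushouts.
\item[(C3)] Every chain in $\C^\op$ stabilizes.
\item[(C4)] Every subgroup of every $\Aut(A)$ is finitely generated.
\end{itemize}
We use three results from \cite[\S\S~2.1--2.2]{Mar}. The first goes back to \cite{BD}.
\begin{itemize}
\item[(M1)] If every arrow of $\C$ is an equalizer, then (C1) holds.
\item[(M2)] Suppose that $\C$ satisfies (C1) and has pullbacks. Suppose that for all sub-objects $X,Y$ of an object $Z$ and all $u,v:Z\rightrightarrows T$ agreeing on $X\cap Y$, there are $w:T\to T'$ and a finite sequence of arrows $Z\to T'$ from $wu$ to $wv$ in which neighbors agree on $X$ or on $Y$. Then (C2) holds.
\item[(M3)] Under (C1)--(C3), every morphism from a representable $n$ to an atom $a$ factors as $n\to m\to m/G\cong a$, with $m$ representable and $G$ a subgroup of $\Aut(m)$.
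\end{itemize}

\begin{thm}\label{thm:groups}
Assume \textup{(C1)--(C3)}. An atom $a$ is finitely presentable if and only if $H$ is finitely generated whenever $a\cong m/H$ with $m$ representable and $H$ a subgroup of $\Aut(m)$. The topos is locally finitely presentable if and only if every representable is a quotient of such an atom. In particular, it suffices that the group
\[ \Aut(f)=\{\sigma\in\Aut(B)\mid\sigma f=f\} \]
be finitely generated for every $f:A\to B$.
\end{thm}

\begin{proof}
The graphs of the automorphisms of $m$ are pairwise distinct atoms of $m\times m$. The equivalence relation generated by a set of graphs is the union of the graphs in the generated subgroup. Hence $H$ is the group of all automorphisms of $m$ over $m/H$, and it is finitely generated if and only if $\ker(m\to m/H)$ is. By Proposition~\ref{prop:fp}, the condition on $a$ is necessary.

Suppose that it holds, and let $(a_i)$ be a chain of atoms with colimit $a$. Call a morphism \emph{Galois} if it is a quotient by a group of automorphisms of its domain. Start with any $m\to a_i$ with $m$ representable. If $m\to a_j$ is not Galois for some $j\geq i$, then (M3) factors it through a non-invertible $m\to m'$ with $m'$ representable, and we start again with $m'\to a_j$. By (C1) and (C3) this process stops, and we obtain $m\to a_i$ such that $m\to a_j$ is Galois for all $j\geq i$. The corresponding groups $G_j$ increase, and $a\cong m/\bigcup_jG_j$. The union is finitely generated by hypothesis, so the chain stabilizes. Proposition~\ref{prop:fp} now gives the first two assertions.

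Finally, if $yA\cong yB/H$, the quotient map is $yf$ for some $f:A\to B$, and $H\cong\Aut(f)^\op$. The last hypothesis therefore makes every representable finitely presentable.
\end{proof}

Under (C4), the condition of Theorem~\ref{thm:groups} holds for every atom, and we recover the main theorem of \cite{Mar}.

\begin{exmp}
Let $\Gamma$ be a discrete group. The topos of continuous $\Gamma^{\mathbb N}$-sets is generated by the atoms $\Gamma^n$; let $\C^\op$ be the full subcategory they span. Its arrows are the projections followed by translations. Of two arrows with the same domain, one factors through the other, and (C1)--(C3) hold. The groups $\Aut(f)$ are finite powers of $\Gamma$, and every atom $\Gamma^n/H$ is isomorphic to $\Gamma^{n+1}/(H\times\Gamma)$. So the topos is locally finitely presentable if and only if $\Gamma$ is finitely generated. Taking $\Gamma=\mathbb Q$ shows that (C4) cannot simply be omitted. Taking $\Gamma$ free of rank two shows that it is not necessary.
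\end{exmp}

\section{Points in weight \texorpdfstring{$\aleph_1$}{aleph 1}}
\label{sec:aleph1}

For a sub-object $V\subseteq X$ in a topos, write $V\ll X$ if every family of sub-objects with union $X$ has a finite subfamily whose union contains $V$. We only need the following form of local compactness.
\begin{itemize}
\item[(LC)] Every object $X$ is the union of its sub-objects $V\ll X$.
\end{itemize}

\begin{lem}\label{lem:LC}
Locally finitely presentable toposes and exponentiable toposes satisfy \textup{(LC)}.
\end{lem}

\begin{proof}
The image $V$ of a morphism from a finitely presentable object to $X$ satisfies $V\ll X$, which settles the first case.

If $\E$ is exponentiable, then $\colim:\Ind(\E)\to\E$ has a left adjoint $L$, by the theorem of Johnstone and Joyal \cite{JJ}. Write $LX$ as a formal filtered colimit of objects $X_i$. The unit $X\to\colim_iX_i$ is invertible, because $\colim$ also has a fully faithful right adjoint. So the images of the $X_i$ cover $X$. If $X$ is a directed union of sub-objects $V_k$, its identity transposes to a morphism from $LX$ to the formal colimit of the $V_k$. Hence each $X_i\to X$ factors through some $V_k$, as required.
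\end{proof}

\begin{thm}\label{thm:aleph1}
A topos of weight at most $\aleph_1$ satisfying \textup{(LC)} has enough points. In particular, this holds for the locally finitely presentable toposes and the exponentiable toposes of weight at most $\aleph_1$.
\end{thm}

As in Deligne's argument and its refinement in \cite{DR}, we improve a pro-object one cover at a time. Our site need not have pullbacks, but K\"onig's lemma replaces them as long as the pro-object is countable. This is the case at every stage of an induction of length $\omega_1$.

Let $\E=\Sh(\Sc,J)$ satisfy (LC), with covers now written in the usual direction, and let $y:\Sc\to\E$ be the canonical functor. For $f:c'\to c$, let $\im f\subseteq yc$ be the image of $yf$. The sub-objects of $yc$ correspond to the $J$-closed sieves on $c$, which gives two facts.
\begin{itemize}
\item[(S1)] Every sub-object of $yc$ is a union of sub-objects $\im f$. A sieve on $c$ is covering if and only if the images of its members cover $yc$.
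\item[(S2)] If $\im f\subseteq\bigcup_{g\in G}\im g$, then the sieve $f^*G$ of all $h$ such that $fh$ factors through a member of $G$ is covering.
\end{itemize}
Call $f:c'\to c$ \emph{small} if $\im f\ll yc$. By (LC) and (S1), the small arrows to $c$ form a covering sieve.

Fix an object $d$ and a proper sub-object $U\subsetneq yd$. An arrow to $d$ is \emph{alive} if its image is not contained in $U$. An \emph{approximation} is a functor $P:K^\op\to\Sc$, where $K$ is a countable directed poset with least element $0$, such that $P_0=d$ and:
\begin{itemize}
\item[(a)] every $P_i\to d$ is alive;
\item[(b)] for every $i$ there is $j\geq i$ such that $P_j\to P_i$ is small.
\end{itemize}
There is an approximation indexed by $\omega$: since the small arrows cover, every alive arrow remains alive after precomposition with some small arrow. An \emph{extension} of $P$ is an approximation on a larger poset, with the same least element, which restricts to $P$. The union of a countable chain of extensions is an approximation. We say that $P$ \emph{meets} a sieve $R$ on $P_i$ \emph{at $i$} if $P_j\to P_i$ belongs to $R$ for some $j\geq i$.

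\begin{lem}\label{lem:koenig}
Let $P$ be an approximation and let $R$ be a covering sieve on $P_i$. Then some extension of $P$ meets $R$ at $i$.
\end{lem}

\begin{proof}
By (b), there is a cofinal sequence $i=i_0\leq i_1\leq\cdots$ in $K$ such that, with $c_n=P_{i_n}$, all the transitions $p_n:c_{n+1}\to c_n$ are small.

We define covering sieves $R_n$ on $c_n$, starting with $R_0=R$, and finite sets $T_n$ of composable pairs
\[ e'\xrightarrow{\ s\ }e\xrightarrow{\ t\ }c_n,\qquad s\text{ small},\quad t\in R_n. \]
Given $R_n$, the images $\im(ts)$ of all such pairs cover $yc_n$. Since $p_n$ is small, finitely many of them cover $\im p_n$, and this defines $T_n$. Let $R_{n+1}=p_n^*\{ts\mid(s,t)\in T_n\}$, which is covering by (S2).

For each $(s',t')\in T_{n+1}$, choose a \emph{parent} $(s,t)\in T_n$ and an arrow $r$ with $p_nt'=tsr$. Call $(s,t)\in T_n$ alive if the composite of $t$ with $c_n\to d$ is alive. The parent of an alive pair is alive. Each $T_n$ contains an alive pair, since $c_{n+1}\to d$ is alive and $\im p_n$ is covered by the images of the arrows $t$. By K\"onig's lemma, there are alive pairs $(s_n,t_n)\in T_n$, each being the parent of the next. Let $e_n$ be the domain of $t_n$. We get small arrows $s_nr_n:e_{n+1}\to e_n$ with
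\[ t_n(s_nr_n)=p_nt_{n+1}. \]

Add to $K$ new elements $q_0<q_1<\cdots$, and for $k\in K$ put $k\leq q_n$ if and only if $k\leq i_n$. This poset is directed because $(i_n)$ is cofinal. Extend $P$ by $P_{q_n}=e_n$, with transitions $s_nr_n:e_{n+1}\to e_n$ and $e_n\xrightarrow{t_n}c_n\to P_k$. The displayed equation makes this a functor. It satisfies (a) and (b), and $P_{q_0}\to P_i$ is $t_0\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aleph1}]
Suppose that $\Sc$ has at most $\aleph_1$ arrows. Call a sieve \emph{basic} if it is of the form $f^*G$ as in (S2), with $G$ finite. For each object $c$, list the basic sieves on $c$ as $(R_{c,\beta})_{\beta<\omega_1}$, repetitions being allowed. List $\omega_1\times\omega_1$ as $(i_\alpha,\beta_\alpha)_{\alpha<\omega_1}$ so that each pair occurs cofinally often.

We build an $\omega_1$-chain of extensions, indexed by posets whose underlying sets are countable subsets $K_\alpha\subseteq\omega_1$. At limit stages we take unions. If $i=i_\alpha$ belongs to $K_\alpha$, we use Lemma~\ref{lem:koenig} so that stage $\alpha+1$ meets $R_{P_i,\beta_\alpha}$ at $i$. Otherwise we change nothing. The union $P:K^\op\to\Sc$ is indexed by a directed poset, satisfies (a) and (b), and meets every basic sieve on $P_i$ at $i$, for every $i$.

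It then meets every covering sieve $R$ on $P_i$ at $i$. Indeed, choose $j\geq i$ such that $f:P_j\to P_i$ is small, and a finite $G\subseteq R$ whose images cover $\im f$. Some $P_k\to P_j$ lies in $f^*G$, and so $P_k\to P_i$ lies in $R$.

Since covering sieves are stable under pullback, it follows that the flat functor $\colim_i\Hom(P_i,-)$ is $J$-continuous. It defines a point $p$ with $p^*X=\colim_iX(P_i)$. By (a), the element of $p^*yd$ given by the identity of $d$ does not belong to $p^*U$.

Any proper sub-object $Y\subsetneq X$ pulls back to a proper sub-object of some $yd$, hence remains proper at some point. Applying this to the image of a morphism, and to the diagonal inside its kernel pair, shows that the points jointly reflect isomorphisms. The second assertion follows from Lemma~\ref{lem:LC}.
\end{proof}

\begin{rmq}
Some hypothesis like (LC) is needed: sheaves on the Boolean algebra of regular open subsets of the Cantor space form a pointless topos of weight $\aleph_0$.
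\end{rmq}

\section{The topos of lattices of breadth two}
\label{sec:lattices}

We now show that Theorem~\ref{thm:aleph1} fails at the next cardinal.

\subsection{Definition of the site}

A lattice has \emph{breadth at most two} if, among any three of its elements, one is below the join of the other two. Fix a non-empty set $I$. An \emph{$I$-lattice} is a finite non-empty lattice of breadth at most two, equipped with
\begin{enumerate}
\item a label in $I$ for each element other than the least one;
\item for each element $x$, a linear order on the set ${\downarrow}x=\{z\mid z\leq x\}$.
\end{enumerate}
The linear orders obey no compatibility condition. They only serve to remove automorphisms. A principal ideal ${\downarrow}x$ of an $I$-lattice is an $I$-lattice. A \emph{morphism} $A\to B$ is an isomorphism of $I$-lattices from $A$ onto a principal ideal of $B$. This defines a category $\Lat_I$ with $\max(|I|,\aleph_0)$ arrows, in which the one-element lattice is initial.

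\begin{lem}[{\cite{Kur,Dit}}]\label{lem:size}
At most $\aleph_1$ labels occur in a directed diagram of $I$-lattices.
\end{lem}

\begin{proof}
The colimit $M$ of the underlying labeled lattices has breadth at most two and finite principal ideals. Suppose that $|M|\geq\aleph_2$, and choose $M_0\subseteq M_1\subseteq M$ with $|M_0|=\aleph_0$ and $|M_1|=\aleph_1$. By counting, we can choose successively
\begin{itemize}
\item $x_2\in M$ which is below no join of two elements of $M_1$;
\item $x_1\in M_1$ which is below no $x\vee x_2$ with $x\in M_0$;
\item $x_0\in M_0$ which is not below $x_1\vee x_2$.
\end{itemize}
None of $x_0,x_1,x_2$ is below the join of the other two, a contradiction.
\end{proof}

\subsection{Gluing lattices}

\begin{lem}\label{lem:glue}
Let $L_0,\dots,L_n$ be $I$-lattices and let $S$ be the union of their underlying sets. Suppose that:
\begin{enumerate}
\item each $L_i\cap L_j$ is a principal ideal of $L_i$ and of $L_j$, on which the two structures agree;
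\item if any two among $x,y,z\in S$ lie in a common $L_i$, then all three do.
\end{enumerate}
Then $S\sqcup\{\top\}$ carries an $I$-lattice structure for which the inclusions of the $L_i$ are morphisms.
\end{lem}

\begin{proof}
Put $x\leq y$ if this holds in some $L_i$ or if $y=\top$. By 1, the elements below $y\in S$ are the same in all the $L_i$ containing $y$. So this is a partial order, in which each $L_i$ is a principal ideal with its original order. Let $x\in L_i$ and $y\in L_j$, and let $t$ be the top of $L_i\cap L_j$. The common lower bounds of $x$ and $y$ lie in $L_i\cap L_j$, and the greatest one is $(x\wedge t)\wedge(y\wedge t)$. A finite poset with binary meets and a top is a lattice.

Consider three elements. If two of them have join $\top$, the third is below this join. Otherwise any two have an upper bound in $S$, hence lie in a common $L_i$. By 2, all three lie in some $L_i$, which is a sublattice of breadth at most two. It remains to give $\top$ an arbitrary label and an arbitrary linear order.
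\end{proof}

For two lattices, condition 2 is automatic. Every span $B\leftarrow A\to C$ therefore has a \emph{disjoint amalgam}, with underlying set $(B\sqcup_AC)\sqcup\{\top\}$, and we can define
\[ \E_I=\Sh(\Lat_I^\op,\Jat). \]
The next lemma glues five lattices in a cycle.

\begin{lem}\label{lem:cycle}
Let $X,Y$ be principal ideals of an $I$-lattice $Z$, and let $u,v:X\rightrightarrows T$ agree on $X\cap Y$. Then $T$ is a principal ideal of an $I$-lattice $T'$ admitting morphisms $k_1,\dots,k_4:Z\to T'$ such that
\[ k_1|_X=u,\quad k_1|_Y=k_2|_Y,\quad k_2|_X=k_3|_X,\quad k_3|_Y=k_4|_Y,\quad k_4|_X=v. \]
Moreover:
\begin{itemize}
\item[\textup{(i)}] if $k_i(z)\in T$, then $z\in X$ and $k_i(z)\in\{u(z),v(z)\}$;
\item[\textup{(ii)}] if $k_i(z)=k_j(z')\notin T$, then $z=z'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R=X\cap Y$. Define injections $k_i$ by the table below, where the $(z,i)$ are new elements.
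\[
\begin{array}{l|cccc}
 & k_1(z)&k_2(z)&k_3(z)&k_4(z)\\\hline
z\in R & u(z)&u(z)&u(z)&u(z)\\
z\in X\setminus R & u(z)&(z,2)&(z,2)&v(z)\\
z\in Y\setminus R & (z,1)&(z,1)&(z,3)&(z,3)\\
z\notin X\cup Y & (z,1)&(z,2)&(z,3)&(z,4)
\end{array}
\]
The five equations, (i) and (ii) can be read off the table. Let $L_0=T$, and let $L_i=k_i(Z)$ with the structure transported from $Z$. We check the hypotheses of Lemma~\ref{lem:glue}. We have
\begin{gather*}
L_0\cap L_1=u(X),\qquad L_1\cap L_2=k_1(Y),\qquad L_2\cap L_3=k_2(X),\\
L_3\cap L_4=k_3(Y),\qquad L_4\cap L_0=v(X),\qquad L_1\cap L_4=u(X)\cap v(X),
\end{gather*}
and the four remaining intersections equal $u(R)$. These are principal ideals on both sides. The structures agree because $u$ and $v$ are morphisms and because of the five equations. This gives condition 1.

For an element $s$ of the union, let $N(s)=\{i\mid s\in L_i\}$. We must show that three such sets which meet pairwise have a common element. If $s\in u(R)$, then $N(s)$ is everything and the claim is clear. The other sets are of two kinds:
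\begin{itemize}
\item if $s\in T$, then $0\in N(s)\subseteq\{4,0,1\}$;
\item if $s\notin T$, then $N(s)$ is an interval of $\{1,2,3,4\}$ with at most two elements.
\end{itemize}
Three sets of the first kind contain $0$, and three pairwise meeting intervals have a common element. Suppose that both kinds occur. Each set of the second kind meets one of the first kind, so it contains exactly one of $1$ and $4$. It is the same one for all of them, since $\{1,2\}$ and $\{3,4\}$ are disjoint. The sets of the first kind must then contain it as well.
\end{proof}

\subsection{The topos is locally finitely presentable}

\begin{lem}\label{lem:C123}
The category $\Lat_I$ satisfies \textup{(C1)--(C3)}, and its objects have no non-trivial automorphisms.
\end{lem}

\begin{proof}
An arrow $A\to B$ is the equalizer of the two inclusions of $B$ in a disjoint amalgam of $B\leftarrow A\to B$, so (C1) follows from (M1). Pullbacks are given by intersections of principal ideals. Given $u,v:Z\rightrightarrows T$ as in (M2), apply Lemma~\ref{lem:cycle} to $u|_X$ and $v|_X$. The sequence $u,k_1,k_2,k_3,k_4,v$ proves (C2). A non-invertible arrow strictly increases the number of elements, whence (C3). An automorphism preserves the linear order attached to the top element, so it is the identity.
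\end{proof}

\begin{thm}\label{thm:lattices}
The topos $\E_I$ is connected, atomic and locally finitely presentable, and all its atoms are representable. Its finitely presentable objects have finitely many sub-objects and quotients, and finitely many morphisms between any two of them. It has a point if and only if $|I|\leq\aleph_1$.

Consequently, $\aleph_2$ is the least weight of a locally finitely presentable topos without enough points, and also of a non-degenerate one without any point.
\end{thm}

\begin{proof}
Since $\Lat_I$ has an initial object, the terminal sheaf is an atom, so $\E_I$ is non-degenerate and connected. By Lemma~\ref{lem:C123} and (M3), every atom is representable. By Theorem~\ref{thm:groups}, every atom is finitely presentable. The finitely presentable objects are thus the finite sums $yA_1+\dots+yA_n$. They have finitely many sub-objects, and finite hom-sets because $\Lat_I$ does. A quotient of such a sum is a sum of at most $n$ atoms $yB$, each $B$ being a principal ideal of some $A_i$. Hence there are finitely many quotients.

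If $|I|\leq\aleph_1$, there is a point by Theorem~\ref{thm:aleph1}. Conversely, let $p$ be a point. The functor $p^*y$ is flat, so it is of the form $\colim_j\Hom(-,L_j)$ for a directed diagram of $I$-lattices. Each $yA\to1$ is an epimorphism, so $p^*yA$ is non-empty and $A$ embeds in some $L_j$. Every label therefore occurs in the diagram, and $|I|\leq\aleph_1$ by Lemma~\ref{lem:size}.

For the last assertion, take $|I|=\aleph_2$ and use Theorem~\ref{thm:aleph1}.
\end{proof}

\section{A topos without atomic points}
\label{sec:strong}

An \emph{atomic point} of a topos is a geometric morphism to it from a non-degenerate atomic topos. Both $\E_I$ and the Malitz--Gregory topos have one, namely the identity. We first modify $\E_I$ so as to remove all atomic points, and then close the finitely presentable objects under products.

\subsection{Lattices with addresses}

An \emph{addressed lattice} is an $I$-lattice $A$ together with a finite binary word $s_A(x)$ for each $x\in A$, such that $s_A(x)$ is never a prefix of $s_A(x')$ for $x\neq x'$. A morphism $f:A\to B$ is a morphism of $I$-lattices such that $s_B(f(x))$ extends $s_A(x)$ for all $x$. We obtain a category $\K_I$ with $\max(|I|,\aleph_0)$ arrows. Its initial object $O$ is the one-element lattice with the empty word.

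Let $[A]$ be the non-empty compact space of all maps $\xi:A\to2^\omega$ such that each $\xi(x)$ extends $s_A(x)$. These maps are injective. Conversely, let $L$ be an $I$-lattice and $\xi:L\to2^\omega$ an injection. For large $n$, truncating $\xi$ at length $n$ gives an addressed lattice $L_{\xi,n}$.

The \emph{range} of $f:A\to B$ is $\{\eta f\mid\eta\in[B]\}$. It is the clopen set of those $\xi\in[A]$ such that each $\xi(x)$ extends $s_B(f(x))$. Two arrows out of $A$ with disjoint ranges cannot be completed to a commutative square. A family of arrows out of $A$ is a \emph{cover} if their ranges cover $[A]$. Covers are non-empty and have finite subcovers.

\begin{lem}
These covers define a Grothendieck topology $J$ on $\K_I^\op$.
\end{lem}

\begin{proof}
Identities cover and covers compose, so only stability needs a proof. Consider a cover of $A$, an arrow $g:A\to C$ and $\zeta\in[C]$. Choose $f:A\to B$ in the cover with $\zeta g$ in its range. Let $N$ be a disjoint amalgam of the $I$-lattices $B$ and $C$ over $A$. Extend $\zeta$ to an injection $\zeta':N\to2^\omega$ such that $\zeta'(b)$ extends $s_B(b)$ for all $b\in B$. This holds already on $f(A)$, and there are infinitely many choices for each new value. For large $n$, the inclusions of $B$ and $C$ are morphisms to $N_{\zeta',n}$. The second one, $h$, has $\zeta$ in its range, and $hg$ factors through $f$.
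\end{proof}

Let $\F_I=\Sh(\K_I^\op,J)$. We write $u\cdot x$ for $F(u)(x)$.

\begin{lem}\label{lem:test}
For every $f:A\to B$ in $\K_I$, there is a finite set $\Sigma$ of pairs equalized by $f$ with the following property. If $F$ is a sheaf and $x\in F(B)$ satisfies $u\cdot x=v\cdot x$ for all $(u,v)\in\Sigma$, then it does so for all pairs equalized by $f$.
\end{lem}

\begin{proof}
Let $D$ be a disjoint amalgam of the $I$-lattices $B\leftarrow A\to B$, with inclusions $\alpha,\beta:B\to D$. Let $m$ bound the lengths of the addresses of $B$, and let $\ell=m+4|D|$. Let $\Sigma$ consist of the pairs $\alpha,\beta:B\rightrightarrows(D,w)$, where $w:D\to2^\ell$ ranges over the injections such that $w(\alpha(b))$ and $w(\beta(b))$ extend $s_B(b)$ for all $b$.

Let $u,v:B\rightrightarrows T$ be equalized by $f$, and let $\xi\in[T]$. Apply Lemma~\ref{lem:cycle} with $Z=D$, $X=\alpha(B)$ and $Y=\beta(B)$. We obtain an inclusion of $I$-lattices $j:T\to T'$ and morphisms $k_i:D\to T'$ with
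\begin{equation}\label{eq:path}
ju=k_1\alpha,\quad k_1\beta=k_2\beta,\quad k_2\alpha=k_3\alpha,\quad k_3\beta=k_4\beta,\quad k_4\alpha=jv.
\end{equation}
Let $W=\bigcup_ik_i(D)$. We extend $\xi$ to an injection $\xi':T'\to2^\omega$, one element at a time. By (ii), an element of $W\setminus T$ is of the form $k_i(z)$ for a unique $z$. We impose two requirements on its value:
\begin{itemize}
\item if $z$ is $\alpha(b)$ or $\beta(b)$, which determines $b$, the value extends $s_B(b)$;
\item its prefix of length $\ell$ differs from those of the values already assigned on $W$.
\end{itemize}
They can be met since $|W|\leq4|D|<2^{\ell-m}$, and the remaining digits can be chosen to keep $\xi'$ injective. Elements outside $T\cup W$ receive arbitrary new values.

Let $w_i(z)$ be the prefix of length $\ell$ of $\xi'(k_i(z))$. If $k_i(z)\in T$, then by (i) we have $z=\alpha(b)$ and $k_i(z)\in\{u(b),v(b)\}$ for some $b$, so that $w_i(z)$ extends $s_B(b)$. In particular, $w_i$ is injective on $k_i^{-1}(T)$. Together with the two requirements, this shows that $w_i$ is injective and that $\alpha,\beta:B\rightrightarrows(D,w_i)$ belongs to $\Sigma$.

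For large $n$, the maps $j:T\to T'_{\xi',n}$ and $k_i:(D,w_i)\to T'_{\xi',n}$ are morphisms of $\K_I$. The hypothesis gives $k_i\alpha\cdot x=k_i\beta\cdot x$ for all $i$, hence $ju\cdot x=jv\cdot x$ by \eqref{eq:path}. The range of $j$ contains $\xi$. As $\xi$ varies, the arrows $j$ cover $T$, and so $u\cdot x=v\cdot x$.
\end{proof}

\begin{prop}\label{prop:filtered}
The $J$-sheaves are closed under filtered colimits in $[\K_I,\Set]$. Hence each $yA$ is finitely presentable and $\F_I$ is locally finitely presentable.
\end{prop}

\begin{proof}
Let $F=\colim_\lambda F_\lambda$ be a pointwise filtered colimit of sheaves. It is separated, because covers have finite subcovers. It thus suffices to find, inside each covering sieve on an object $A$, a cover along which the compatible families of $F$ can be glued.

Start with a finite cover in the sieve, and let $n$ bound the lengths of all its addresses. For each of its arrows $f:A\to B$, lengthen the addresses on $f(A)$ to length $n$ in all possible ways. The resulting arrows lie in the sieve and still cover, and their ranges are equal or disjoint. Keeping one arrow for each range gives a finite cover $(f_j:A\to B_j)_j$ with disjoint ranges.

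Since no two of the $f_j$ fit in a commutative square, a family $x_j\in F(B_j)$ is compatible exactly when $u\cdot x_j=v\cdot x_j$ for all $j$ and all pairs equalized by $f_j$. Such a family lifts to some $F_\lambda$ in such a way that the finitely many equations of Lemma~\ref{lem:test} hold. By that lemma, the lifted family is compatible. It can be glued in $F_\lambda$, hence in $F$.
\end{proof}

\begin{prop}\label{prop:noatomic}
If $|I|\geq\aleph_2$, then $\F_I$ has no atomic point.
\end{prop}

\begin{proof}
Let $p:\G\to\F_I$ be an atomic point. Slicing $\G$ over an atom, we may assume that its terminal object is an atom. A product of two non-zero objects is then non-zero. Let $G=p^*y$.

Fix $A$. For large $n$, the finitely many arrows $A\to A_{\xi,n}$ with $\xi\in[A]$ form a cover with disjoint ranges. So the images of the morphisms $G(A_{\xi,n})\to G(A)$ partition $G(A)$, and these partitions refine one another as $n$ grows. For each atom $a\subseteq G(A)$, there is therefore a unique $\xi_a\in[A]$ such that $a$ lies in the image of $G(A_{\xi_a,n})$ for all large $n$. Let $L_a$ be the $I$-lattice obtained by transporting $A$ to the set $\xi_a(A)\subseteq2^\omega$.

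Suppose that $f:A\to C$ and that $G(f)$ maps an atom $c\subseteq G(C)$ onto $a$. Since $f$ is also a morphism $A_{\xi_cf,n}\to C_{\xi_c,n}$, we have $\xi_a=\xi_cf$. Thus $L_a\subseteq L_c$, and this inclusion is a morphism.

Let $a\subseteq G(A)$ and $b\subseteq G(B)$ be atoms. The product $G(A)\times G(B)$ is covered by the objects $G(C)$ for the cospans $A\to C\leftarrow B$. As $a\times b\neq0$, some atom of some $G(C)$ maps onto both $a$ and $b$. So the $L_a$, with those inclusions which are morphisms, form a directed diagram in $\Lat_I$.

Finally, let $i\in I$. A two-element $I$-lattice with label $i$ can be addressed by the words $0$ and $1$ in two ways, and the two resulting objects cover $O$. Since $G(O)=1$, the functor $G$ is non-zero on one of them. Every label thus occurs in the diagram, contradicting Lemma~\ref{lem:size}.
\end{proof}

\subsection{Adding products}

The construction below is a variant, with non-empty families, of the lower bagdomain of Vickers and Johnstone \cite{Bag}.

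\begin{lem}\label{lem:products}
Let $\C$ be a small category with an initial object $O$. Let $J$ be a topology on $\C^\op$ without empty covers, whose sheaves are closed under filtered colimits in $[\C,\Set]$. Then there is a non-degenerate locally finitely presentable topos $\Pc$ such that:
\begin{enumerate}
\item its weight is at most $\max(\kappa,\aleph_0)$, where $\kappa$ is the number of arrows of $\C$;
\item its finitely presentable objects are closed under finite products;
\item there are an epimorphism $E\to1$ in $\Pc$ and a geometric morphism $\Pc/E\to\Sh(\C^\op,J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\D$ be the category of non-empty finite families $A=(A_s)_{s\in S}$ of objects of $\C$. A morphism to $(B_t)_{t\in T}$ is a map $\varphi:S\to T$ with arrows $f_s:A_s\to B_{\varphi(s)}$. Concatenation gives binary coproducts. Write $A[s:=X]$ for the family obtained by replacing $A_s$ with $X$. For each $s$ and each $J$-covering sieve $R$ on $A_s$, declare that the arrows $A\to A[s:=X]$ induced by the members $A_s\to X$ of $R$ form a cover.

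Given $(\varphi,f):A\to B$, the sieve $\{g\mid gf_s\in R\}$ induces a cover of $B$ in the coordinate $\varphi(s)$, and its composites with $(\varphi,f)$ factor through the given cover of $A$. So we have a coverage in the sense of \cite[C2.1]{Ele}. Let $\Pc$ be its topos of sheaves, which satisfies 1. It is non-degenerate, since the empty functor is a sheaf.

Consider morphisms $A[s:=X]\to B$ and $A[s:=X']\to B$ whose composites with two members of such a cover are equal. They have the same index map $\varphi$, and the same components outside $s$. So they factor, through arrows acting only on the coordinate $s$, via one and the same morphism $A[s:=B_{\varphi(s)}]\to B$. Compatibility can thus be tested in the coordinate $s$ alone. It follows that $F:\D\to\Set$ is a sheaf if and only if all the functors $X\mapsto F(A[s:=X])$ are $J$-sheaves. Sheaves are therefore closed under pointwise filtered colimits, and the $yA$ are finitely presentable generators of $\Pc$.

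The $yA$ are closed under binary products. The finitely presentable objects are obtained from them by finite colimits and retracts, and products preserve colimits in each variable. So the finitely presentable objects are closed under binary products. Let $E=y(O)$, where $(O)$ is the family with one member. Since $\Hom((O),A)=S$ is never empty, $E\to1$ is an epimorphism. Hence $1$, the coequalizer of $E\times E\rightrightarrows E$, is finitely presentable. This proves 2.

The slice $\Pc/E$ is the topos of sheaves on $((O)/\D)^\op$ for the induced topology. An object of $(O)/\D$ is a family $A$ with a chosen index $s$. The functor $(A,s)\mapsto A_s$ has the covering lifting property: every covering sieve on $A_s$ contains the image of a cover of $(A,s)$. Such a functor induces a geometric morphism in the same direction \cite[VII.10]{MM}, which proves 3.
\end{proof}

\begin{thm}\label{thm:strong}
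There is a non-degenerate locally finitely presentable topos of weight $\aleph_2$ whose finitely presentable objects are closed under finite products, and which has no atomic point. In particular, it has no point.
\end{thm}

\begin{proof}
Take $|I|=\aleph_2$. By Proposition~\ref{prop:filtered}, we can apply Lemma~\ref{lem:products} to $\K_I$. Suppose that $p:\G\to\Pc$ is an atomic point. Then $p^*E\neq0$, so $\G/p^*E$ is atomic and non-degenerate. The composite $\G/p^*E\to\Pc/E\to\F_I$ contradicts Proposition~\ref{prop:noatomic}. The weight of $\Pc$ is at most $\aleph_2$, and it cannot be smaller by Theorem~\ref{thm:aleph1}.
\end{proof}

\section{Final remarks}

The finitely presentable objects of $\E_I$ include the terminal object and are closed under equalizers, while those of $\Pc$ are closed under finite products. So neither half of the closure hypothesis in Deligne's theorem is sufficient alone, already in the first weight where some hypothesis is needed. We leave two questions open.
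\begin{enumerate}
\item Is every exponentiable atomic topos locally finitely presentable? If not, what replaces (F)?
\item Which locally finitely presentable toposes admit a surjection from an atomic topos? By Theorems~\ref{thm:lattices} and~\ref{thm:strong}, this class lies strictly between those with enough points and all of them.
\end{enumerate}

\end{document}
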